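\documentclass[11pt]{scrartcl}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Truthful Fair Division with Matroid Rank Valuations Needs Free Disposal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When agents have matroid rank valuations over indivisible goods, there is a deterministic mechanism that is truthful, Pareto optimal, and envy-free up to one good (EF1). The known mechanisms with these properties leave some goods unallocated. We prove that this is unavoidable: already for two agents with binary assignment valuations, no truthful and Pareto optimal mechanism that allocates all goods can keep envy below any constant. The result persists when truthfulness and Pareto optimality are also relaxed by additive constants. It implies that no truthful, Pareto optimal, and EF1 mechanism exists for chores with binary supermodular costs, and that bounded subsidies cannot replace the option of discarding goods. In contrast, two agents with additive valuations can do without this option whenever each item is worth either zero or a publicly known amount.
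\end{abstract}

\section{Introduction}

Can a set of indivisible items be divided fairly and efficiently among agents who will lie about their preferences whenever it helps them? For general additive valuations the answer is no~\cite{ABCM17}, so research has turned to classes of valuations in which each item adds either one or nothing to the value of a bundle. A prominent such class is that of \emph{matroid rank} valuations. It describes, for example, a department that has several positions to fill and measures a set of candidates by the number of positions that they can occupy~\cite{BCIZ21}. Its counterpart for undesirable items, or \emph{chores}, is the class of \emph{binary supermodular} costs~\cite{BNV23}.

The central positive result for matroid rank valuations is due to Babaioff, Ezra, and Feige~\cite{BEF21}, whose deterministic mechanism is truthful, Pareto optimal, and envy-free up to one good (EF1). The mechanism relies on \emph{free disposal}: an agent receives only goods that contribute to her reported value, and the other goods are withheld. This matters for incentives. If the surplus were handed out, an agent could describe a useful good as redundant, collect it as surplus, and still press her claim to the goods that others want.

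Withholding is not always possible. Every candidate may have to be placed somewhere, and chores must be done by someone. It is known that rules which maximize Nash welfare or return Lorenz dominating allocations run into difficulties once all goods must be allocated~\cite{GIK24,HPPS20}. However, the failure of these rules does not show that all rules fail. For a divisible resource and two agents with piecewise uniform valuations, Bei, Huzhang, and Suksompong~\cite{BHS20} proved that the standard mechanism has no truthful completion, and yet they found a different mechanism that is truthful, fair, and efficient and discards nothing. To our knowledge, it has remained open whether such an alternative exists for matroid rank valuations, and whether the theorem of Babaioff et al.\ has an analogue for binary supermodular chores. We answer both questions in the negative.

\subsection{Our Results}

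We consider deterministic mechanisms for two agents that must allocate every item. Table~\ref{table:summary} gives an overview.

In Section~\ref{sec:additive}, we treat additive valuations as a point of comparison. If each item has a public weight and is worth either this weight or zero to each agent, then a discrete variant of the mechanism of Bei et al.\ is truthful, EF1, and Pareto optimal (Theorem~\ref{thm:additive}).

In Section~\ref{sec:impossibility}, we prove our main result: for matroid rank valuations, no truthful and Pareto optimal mechanism is envy-free up to $k$ goods, whatever the constant $k$ (Theorem~\ref{thm:main}). The theorem makes no symmetry assumption on the mechanism, uses only binary assignment valuations, and tolerates a constant additive error in each of the three properties. The same conclusion holds for binary supermodular chores (Corollary~\ref{cor:chores}).

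Our proof builds on the argument of Bei et al.\ against \emph{position oblivious} mechanisms, whose utilities do not depend on where the valued parts of the resource lie. In that argument, one agent narrows her report to a piece that she has received. She must keep this piece, which limits what the other agent can obtain, while the lack of free disposal forces the other agent above the limit. Position obliviousness is what allows the two instances to be compared. We replace this assumption by a much weaker invariance that \emph{every} mechanism has on a suitable set of goods, by Ramsey's theorem. Two non-additive valuations then make up for the difference.

In Section~\ref{sec:extensions}, we show that the impossibility survives a small multiplicative relaxation of envy-freeness (Corollary~\ref{cor:mult}) as well as the introduction of bounded subsidies (Corollary~\ref{cor:subsidy}).

\begin{table}
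\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Setting} & \textbf{Free disposal} & \textbf{Existence} \\ \hline
Matroid rank goods & Yes & Yes \cite{BEF21} \\ \hline
Restricted additive goods or chores & No & Yes (Theorem~\ref{thm:additive}) \\ \hline
Matroid rank goods & No & No (Theorem~\ref{thm:main}) \\ \hline
Binary supermodular chores & No & No (Corollary~\ref{cor:chores}) \\ \hline
\end{tabular}
\caption{Deterministic, truthful, EF1, and Pareto optimal mechanisms for two agents. The negative entries also hold with EF$k$ in place of EF1, for every constant $k$.}
\label{table:summary}
\end{table}

\subsection{Related Work}

For binary additive valuations, Halpern et al.~\cite{HPPS20} showed that maximizing Nash welfare with lexicographic tie-breaking is group strategyproof, EF1, and Pareto optimal. Their rule discards unvalued goods. They asked whether this can be avoided, and showed that no variant of their rule avoids it. A recent characterization of such rules by Brandl et al.~\cite{BST26} likewise works with allocations that leave out unvalued goods. For matroid rank valuations, Benabbou et al.~\cite{BCIZ21} studied fair and efficient allocations and Babaioff et al.~\cite{BEF21} obtained truthfulness. Barman and Verma~\cite{BV22} strengthened the latter to group strategyproofness and proved an impossibility for maximin share fairness under a symmetry assumption. Goko et al.~\cite{GIK24} achieved truthfulness, efficiency, and exact envy-freeness with a subsidy of at most one per agent, again with free disposal. Their negative result for complete allocations concerns Lorenz dominating mechanisms, whereas Theorem~\ref{thm:main} applies to all Pareto optimal mechanisms.

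For chores, Barman et al.~\cite{BNV23} proved that binary supermodular costs always admit an allocation that is EF1 and Pareto optimal. Sun and Chen~\cite{SC24} ruled out deterministic truthful mechanisms that are Pareto optimal and \emph{equitable} up to one chore, and designed a randomized mechanism for restricted additive costs. Francis~\cite{Francis22} gave a truthful and proportional mechanism for a divisible chore with piecewise uniform costs. The exchange of bundles by which we pass between goods and chores is taken from Bei et al.~\cite{BHS20}; see Li et al.~\cite{LTW25} for further reductions of this kind.

Two-agent impossibility results that do not assume Pareto optimality are known for general additive valuations, both for indivisible goods~\cite{ABCM17} and for cake cutting~\cite{BST23}. Their proofs use several different positive marginal values, which matroid rank valuations do not have. Finally, obtaining order invariance from Ramsey's theorem is a classical technique, used for instance by Yao~\cite{Yao81} and by Naor and Stockmeyer~\cite{NS95}.

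\section{Preliminaries}
\label{sec:prelim}

There are two agents $a_1,a_2$ and a set $E=\{1,\dots,m\}$ of items. An \emph{allocation} is a partition $(A_1,A_2)$ of $E$; in particular, no item may be left out. If the items are goods, each agent $a_i$ has a valuation $v_i:2^E\to\mathbb{R}_{\ge0}$ and wishes to maximize $v_i(A_i)$. If they are chores, she has a cost function $c_i$ and wishes to minimize $c_i(A_i)$. The empty set has value and cost zero.

A valuation $v$ is a \emph{matroid rank} valuation if it is submodular and $v(B\cup\{e\})-v(B)\in\{0,1\}$ for all $B$ and $e$. A cost function is \emph{binary supermodular} if it is supermodular and has marginals in $\{0,1\}$. A \emph{binary assignment} valuation (also called binary OXS) is given by a collection of slots, each of which accepts a subset of the goods. The value of a bundle is the largest number of slots that can be filled with distinct acceptable goods from the bundle. These valuations are the rank functions of transversal matroids, so they are matroid rank valuations. They include the binary additive valuations
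\[
u_T(B):=|B\cap T|\qquad(T\subseteq E).
\]

\begin{definition}
An allocation of goods is \emph{envy-free up to $k$ items (EF$k$)} if for each $i$ there is a set $R\subseteq A_{3-i}$ with $|R|\le k$ and $v_i(A_i)\ge v_i(A_{3-i}\setminus R)$. For chores, we require instead a set $R\subseteq A_i$ with $|R|\le k$ and $c_i(A_i\setminus R)\le c_i(A_{3-i})$.
\end{definition}

A \emph{mechanism} maps each \emph{instance}, that is, each pair of reported valuations or cost functions from a given class, to an allocation.

\begin{definition}
Let $\delta\ge0$. A mechanism for goods is
\begin{itemize}
\item \emph{$\delta$-truthful}, if no agent can raise her value by more than $\delta$ by misreporting, whatever the other agent reports;
\item \emph{$\delta$-envy-free}, if its allocation always satisfies $v_i(A_i)\ge v_i(A_{3-i})-\delta$ for $i=1,2$;
\item \emph{$\delta$-Pareto optimal}, if its allocation can never be changed so as to raise the value of one agent by more than $\delta$ without lowering the value of the other.
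\end{itemize}
For chores, the same definitions apply with $-c_i$ in place of $v_i$. We omit $\delta$ when it is zero.
\end{definition}

When all marginals are in $\{0,1\}$, a mechanism that always returns an EF$k$ allocation is $k$-envy-free.

We will use Ramsey's theorem~\cite{Ramsey30} in the following form. For all positive integers $r$, $h$, and $\ell$ there is a number $R(r,h,\ell)$ such that, if the $r$-element subsets of a set of size at least $R(r,h,\ell)$ are colored with $\ell$ colors, then there is an $h$-element set whose $r$-element subsets all have the same color.

\section{A Truthful Mechanism for Additive Valuations}
\label{sec:additive}

In this section, each item $e$ has a public weight $p_e$, where $p_1\ge p_2\ge\dots\ge p_m>0$. Valuations are \emph{restricted additive}: they are additive, and $v_i(\{e\})\in\{0,p_e\}$. Binary additive valuations correspond to unit weights.

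The mechanism below follows the principle of Bei et al.~\cite{BHS20} that the two agents consume valued items at the same pace, and that whatever one agent passes over belongs to the other. Unlike in their mechanism, both agents start from the same end. In this respect it resembles the online \textsc{Balanced Like} mechanism of Aleksandrov et al.~\cite{AAGW15}, which is truthful for two agents with binary additive valuations and leaves unvalued goods unallocated.

\begin{framed}
\noindent
\textbf{Mechanism~1} (for restricted additive goods) \\

\noindent
\emph{Step~1:} Give a token to $a_1$. \\

\noindent
\emph{Step~2:} Consider the goods in the order $1,2,\dots,m$. If the holder of the token values the current good, she takes it and hands the token to the other agent. Otherwise, she keeps the token and the other agent receives the good.
\end{framed}

\begin{theorem}
\label{thm:additive}
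Mechanism~1 is truthful, EF1, and Pareto optimal for two agents with restricted additive valuations. Running it on restricted additive costs and then exchanging the two bundles gives a mechanism for chores with the same properties.
\end{theorem}

\begin{proof}
For truthfulness, fix an agent $a_i$ and the report of the other agent. Let $U_e$ be the value that a truthful $a_i$ obtains from the goods $e,\dots,m$ if she holds the token when good $e$ is reached, and let $V_e$ be this value if she does not. Put $\Delta_e=U_e-V_e$, with $U_{m+1}=V_{m+1}=p_{m+1}=0$. Then $\Delta_e$ equals $p_e-\Delta_{e+1}$ if both agents value $e$, equals $0$ if exactly one of them does, and equals $\Delta_{e+1}$ if neither does. Since the weights are nonincreasing, backward induction gives $0\le\Delta_e\le p_e$. The report of $a_i$ on good $e$ matters only when she holds the token. If she values $e$, taking it is optimal because $p_e+V_{e+1}\ge U_{e+1}$. If she does not, declining it is optimal because $U_{e+1}\ge V_{e+1}$. By backward induction again, truthful reporting is optimal from every good onward, whoever holds the token.

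Next, every good in $A_{3-i}$ that $a_i$ values was taken by the other agent as holder of the token. The agents take goods as holders alternately, in order of nonincreasing weight. Hence each such good, apart from the first, can be matched with a distinct earlier good that $a_i$ took and values. This proves EF1. Moreover, a good goes to an agent who does not value it only if neither agent does. The sum of the values is therefore maximized, which gives Pareto optimality.

Finally, after the bundles are exchanged, the cost of $a_i$ is $c_i(A_{3-i})=c_i(E)-c_i(A_i)$. She thus ranks allocations as she did before the exchange, so truthfulness and Pareto optimality are preserved. The EF1 inequality for goods becomes the EF1 inequality for chores.
\end{proof}

When both agents report $u_W$, Mechanism~1 deals out the goods in $W$ alternately. In the next section, we will see that a matroid rank valuation can force a mechanism to break this alternation, and that a second such valuation can exploit the break.

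\section{Impossibility Results}
\label{sec:impossibility}

We now turn to matroid rank valuations. Before giving the proof of our main result, we outline it, ignoring additive errors.

We first find a set $W$ and a half $S$ of it such that $a_2$ receives all of $S$ in the instance $(u_W,u_S)$, and such that $W\setminus S$ contains many pairs of consecutive goods. By truthfulness, no report against $u_S$ gives $a_1$ more than half of $W$. Ramsey's theorem lets us enlarge each consecutive pair to a triple so that this bound holds no matter which two goods of the triple are counted. We then let $a_1$ report a valuation for which some goods in the triples are redundant. A redundant good that stays with $a_1$ can use up part of her allowance without benefiting her, while one that goes to $a_2$ can add to her envy. Since these goods cannot be discarded, one of the two losses always occurs.

\begin{theorem}
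\label{thm:main}
For every integer $\delta\ge0$ there is a number $m(\delta)$ such that, for $m\ge m(\delta)$ goods, no mechanism for two agents with matroid rank valuations is $\delta$-truthful, $\delta$-envy-free, and $\delta$-Pareto optimal. This holds even if the agents are restricted to binary assignment valuations $v$ with $v(E)\le176\delta+16$.

In particular, for every $k$ and all sufficiently large $m$, no mechanism for two agents with matroid rank valuations is truthful, EF$k$, and Pareto optimal.
\end{theorem}

\begin{proof}
Let
\[
d=10\delta+1,\qquad q=2d+2\delta=22\delta+2,\qquad m(\delta)=R\bigl(8q,\,16q,\,(8q+1)^{2^{8q}}\bigr),
\]
and assume for contradiction that a mechanism with the three properties exists for some $m\ge m(\delta)$. All valuations below are binary assignment valuations of total value at most $8q=176\delta+16$.

\medskip
\emph{Step~1: Order invariance.}
For a set $T=\{t_1<\dots<t_{8q}\}\subseteq E$ and $I\subseteq\{1,\dots,8q\}$, write $T_I=\{t_j: j\in I\}$. Let $\varphi_T(I)\in\{0,\dots,8q\}$ be the value that $a_1$ receives in the instance $(u_T,u_{T_I})$. Color each such set $T$ with the function $\varphi_T$. There are at most $(8q+1)^{2^{8q}}$ colors, so there is a set $H=\{h_1<\dots<h_{16q}\}$ such that $\varphi_T$ is the same for all $8q$-element subsets $T\subseteq H$.

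Let $w_j=h_{2j-1}$ for $j=1,\dots,8q$, and let $W=\{w_1,\dots,w_{8q}\}$. Between any two consecutive goods of $W$ lies one further good of $H$.

\medskip
\emph{Step~2: Breaking the alternation.}
Split $W$ into $2q$ \emph{blocks} of four consecutive goods. In each block, call the first and third goods a \emph{couple}, and likewise the second and fourth goods. Let $z(B)$ be the number of couples that intersect $B$. This is a binary assignment valuation with one slot for each of the $4q$ couples.

Let $(A_1,A_2)$ be the allocation for the instance $(u_W,z)$. Form a set $S\subseteq A_2\cap W$ by choosing exactly one good of $A_2$ from each couple that intersects $A_2$, so that $z(A_2)=|S|$. Moving the goods of $(A_2\cap W)\setminus S$ to $a_1$ does not hurt $a_2$, and it raises the value of $a_1$ by the number of couples contained in $A_2$. By $\delta$-Pareto optimality, there are at most $\delta$ such couples. Every other couple intersects $A_1$, so $z(A_1)\ge4q-\delta$. By $\delta$-envy-freeness,
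\begin{equation}
\label{eq:S}
|S|\ge4q-2\delta.
\end{equation}

Group the blocks into $q$ \emph{segments}, each consisting of two consecutive blocks. By~\eqref{eq:S}, at most $2\delta$ couples are disjoint from $S$. Hence there are at least $q-2\delta=2d$ segments in which $S$ contains exactly one good of every couple. We claim that each such segment contains two consecutive goods $w_j,w_{j+1}\notin S$. Indeed, in either of its blocks, the positions of the goods outside $S$ are
\[
\{1,2\},\quad\{2,3\},\quad\{3,4\},\quad\text{or}\quad\{1,4\}.
\]
The claim is immediate unless both blocks are of the last kind. In that case, we take the last good of the first block and the first good of the second block.

Choose one such pair $w_j,w_{j+1}$ in each of $2d$ segments, and enlarge it to the triple $\{w_j,h_{2j},w_{j+1}\}$. Denote the triples by $K_1,\dots,K_{2d}$; they are pairwise disjoint. Let $F$ be the set of goods in $W$ that belong to no triple. Then
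\begin{equation}
\label{eq:F}
S\subseteq F\qquad\text{and}\qquad|F|=8q-4d.
\end{equation}

\medskip
\emph{Step~3: Bounding what $a_1$ can obtain against $u_S$.}
Consider the instance $(u_W,u_S)$. Agent $a_2$ could obtain all of $S$ by reporting $z$, so by $\delta$-truthfulness she receives at least $|S|-\delta$ goods of $S$. By~\eqref{eq:S}, the value of $a_1$ in this instance is at most $8q-|S|+\delta\le4q+3\delta$.

Now let $W'$ consist of $F$ and any two goods from each triple. Then $W'$ is an $8q$-element subset of $H$, and every good of $S$ has the same position in $W'$ as in $W$. By Step~1, the value of $a_1$ in the instance $(u_{W'},u_S)$ is also at most $4q+3\delta$. Consequently, if $Y$ is the bundle that $a_1$ receives for an arbitrary report while $a_2$ reports $u_S$, then $\delta$-truthfulness for the valuation $u_{W'}$ yields $|Y\cap W'|\le4q+4\delta$.

For $t=1,\dots,d$ and $B\subseteq E$, define
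\[
y_t(B)=\min\{2,|B\cap K_{2t-1}|\}+\min\{2,|B\cap K_{2t}|\}.
\]
Choosing the two goods from each triple so that as many of them as possible lie in $Y$, we conclude that every such bundle $Y$ satisfies
\begin{equation}
\label{eq:cap}
|Y\cap F|+\sum_{t=1}^d y_t(Y)\le4q+4\delta.
\end{equation}

\medskip
\emph{Step~4: Forcing envy.}
Let $g_t(B)=\min\{3,y_t(B)\}$, and define
\[
v(B)=|B\cap F|+\sum_{t=1}^d g_t(B).
\]
This is a binary assignment valuation. It has one slot for each good of $F$ and, for each $t$, three slots that accept $K_{2t-1}$, $K_{2t}$, and $K_{2t-1}\cup K_{2t}$, respectively. Its total value is $8q-d$.

Let $(Y,Z)$ be the allocation for the instance $(v,u_S)$. Agent $a_2$ values no good in the triples, and giving all of these goods to $a_1$ would raise the value of $a_1$ by $3d-\sum_t g_t(Y)$. By $\delta$-Pareto optimality,
\begin{equation}
\label{eq:po}
\sum_{t=1}^d g_t(Y)\ge3d-\delta.
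\end{equation}

Next, we show that for every $t$,
\begin{equation}
\label{eq:gadget}
2y_t(Y)+g_t(Z)\ge2g_t(Y)+2.
\end{equation}
We distinguish two cases.
\begin{itemize}
\item \emph{Case~1:} $y_t(Y)=4$. Then $g_t(Y)=3$, so the right-hand side is $8$ and the left-hand side is at least $8$.
\item \emph{Case~2:} $y_t(Y)\le3$. Then $g_t(Y)=y_t(Y)$, and $Y$ contains at most one good from one of the triples $K_{2t-1},K_{2t}$. Since all goods are allocated, $Z$ contains at least two goods from that triple. Hence $g_t(Z)\ge2$.
\end{itemize}

Finally, as $Y$ and $Z$ partition $E$, we have
\begin{align*}
v(Y)-v(Z)
&=2|Y\cap F|-|F|+\sum_{t=1}^d\bigl(g_t(Y)-g_t(Z)\bigr)\\
&\le2\Bigl(|Y\cap F|+\sum_{t=1}^d y_t(Y)\Bigr)-|F|-\sum_{t=1}^d g_t(Y)-2d\\
&\le(8q+8\delta)-(8q-4d)-(3d-\delta)-2d\\
&=9\delta-d=-\delta-1.
\end{align*}
The first inequality follows from~\eqref{eq:gadget}, and the second from \eqref{eq:F}, \eqref{eq:cap}, and~\eqref{eq:po}. Thus $a_1$ envies $a_2$ by more than $\delta$, contradicting $\delta$-envy-freeness.

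The last statement of the theorem follows by taking $\delta=k$.
\end{proof}

If goods may be withheld, the mechanism of Babaioff et al.~\cite{BEF21} has all three properties with $\delta=1$, and by Theorem~\ref{thm:additive} so does Mechanism~1 if the valuations are binary additive. The impossibility therefore comes from the combination of complete allocations and non-additive valuations.

We next transfer the theorem to chores by exchanging bundles, as Bei et al.~\cite{BHS20} did for a divisible resource. Since the valuations are not additive, they must also be dualized.

\begin{corollary}
\label{cor:chores}
For every integer $\delta\ge0$ and $m\ge m(\delta)$ chores, no mechanism for two agents with binary supermodular costs is $\delta$-truthful, $\delta$-envy-free, and $\delta$-Pareto optimal, even if the cost functions satisfy $c(E)\le176\delta+16$. In particular, for every $k$ and all sufficiently large $m$, no such mechanism is truthful, EF$k$, and Pareto optimal.
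\end{corollary}

\begin{proof}
Assume that such a mechanism exists. Given matroid rank valuations $v_1,v_2$ of total value at most $176\delta+16$, define
\[
c_i(B)=v_i(E)-v_i(E\setminus B).
\]
Then $c_i(\emptyset)=0$, $c_i(E)=v_i(E)$, the marginals of $c_i$ are in $\{0,1\}$, and $c_i$ is supermodular because $v_i$ is submodular. Run the mechanism on $(c_1,c_2)$ to obtain $(B_1,B_2)$, and allocate the goods as $(A_1,A_2)=(B_2,B_1)$. Whenever two allocations are related by this exchange, we have $v_i(A_j)=v_i(E)-c_i(B_j)$ for all $i,j\in\{1,2\}$. Each difference of costs in the three properties thus becomes the corresponding difference of values. The resulting mechanism for goods contradicts Theorem~\ref{thm:main}.
\end{proof}

Allocations of binary supermodular chores that are EF1 and Pareto optimal always exist~\cite{BNV23}, so it is the incentive requirement that causes the failure in Corollary~\ref{cor:chores}.

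\section{Extensions to Approximate Fairness and Subsidies}
\label{sec:extensions}

The total values in Theorem~\ref{thm:main} grow only linearly with $\delta$. As a result, a small multiplicative slack in the fairness requirement does not help, even on top of an additive one. We have not tried to optimize the constant.

\begin{corollary}
\label{cor:mult}
Let $0\le\epsilon<1/176$ and $k\ge0$, and let $m$ be sufficiently large. For two agents with matroid rank valuations, no truthful and Pareto optimal mechanism guarantees
\[
v_i(A_i)\ge(1-\epsilon)\,v_i(A_{3-i})-k\qquad(i=1,2).
\]
For two agents with binary supermodular costs, no truthful and Pareto optimal mechanism guarantees $c_i(A_i)\le(1+\epsilon)\,c_i(A_{3-i})+k$ for $i=1,2$.
\end{corollary}

\begin{proof}
Since $176\epsilon<1$, there is an integer $\delta\ge0$ with $\epsilon(176\delta+16)+k\le\delta$. On instances whose total values or costs are at most $176\delta+16$, either guarantee implies $\delta$-envy-freeness. For $m\ge m(\delta)$, this contradicts Theorem~\ref{thm:main} or Corollary~\ref{cor:chores}, respectively.
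\end{proof}

We now allow the mechanism to pay each agent $a_i$ a \emph{subsidy} $s_i\ge0$, so that her utility is $v_i(A_i)+s_i$. Truthfulness then refers to this utility, and envy-freeness means that $v_i(A_i)+s_i\ge v_i(A_{3-i})+s_{3-i}$ for each $i$. With free disposal, Goko et al.~\cite{GIK24} obtained both properties together with maximum total value, using a subsidy of at most one per agent. Without free disposal, no bound independent of the number of goods is possible.

\begin{corollary}
\label{cor:subsidy}
Let $\delta\ge0$ be an integer and $m\ge m(\delta)$. Consider a truthful and envy-free mechanism with subsidies for two agents with matroid rank valuations. If its allocation of the goods is always Pareto optimal, then in some instance it pays some agent more than $\delta$.
\end{corollary}

\begin{proof}
Suppose that all subsidies lie in $[0,\delta]$, so that any two of them differ by at most $\delta$. Ignoring the subsidies leaves a mechanism that is $\delta$-truthful, $\delta$-envy-free, and Pareto optimal, which Theorem~\ref{thm:main} excludes.
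\end{proof}

\section{Conclusion and Future Work}

We have shown that free disposal cannot be removed from the theorem of Babaioff et al.\ on matroid rank valuations, and that this theorem has no counterpart for binary supermodular chores. Both failures occur with two agents, which rules out mechanisms that work for every number of agents. Our proof does not, however, decide the question for a fixed number $n\ge3$ of agents. A third agent with zero valuation could hold the redundant goods without being envied, so the usual reduction by adding dummy agents is not available. We also leave open whether Theorem~\ref{thm:additive} extends to three or more agents.

A second direction concerns the hypotheses of Theorem~\ref{thm:main}. We used approximate Pareto optimality in Steps~2 and~4, and we do not know whether truthfulness and EF1 are compatible when efficiency is given up altogether. It would also be interesting to find the best multiplicative approximation of EF1 that a truthful and Pareto optimal mechanism can achieve.

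Finally, Ramsey's theorem makes $m(\delta)$ extremely large. How many goods are needed before the impossibility sets in, and how fast must the worst-case envy of a truthful and Pareto optimal mechanism grow with the number of goods?

\begin{thebibliography}{99}

\bibitem{AAGW15}
M.~Aleksandrov, H.~Aziz, S.~Gaspers, and T.~Walsh.
\newblock Online fair division: Analysing a food bank problem.
\newblock In {\em Proceedings of the 24th International Joint Conference on Artificial Intelligence}, 2015.

\bibitem{ABCM17}
G.~Amanatidis, G.~Birmpas, G.~Christodoulou, and E.~Markakis.
\newblock Truthful allocation mechanisms without payments: Characterization and implications on fairness.
\newblock In {\em Proceedings of the 18th ACM Conference on Economics and Computation}, pages 545--562, 2017.

\bibitem{BEF21}
M.~Babaioff, T.~Ezra, and U.~Feige.
\newblock Fair and truthful mechanisms for dichotomous valuations.
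\newblock In {\em Proceedings of the 35th AAAI Conference on Artificial Intelligence}, 2021.

\bibitem{BNV23}
S.~Barman, V.~V. Narayan, and P.~Verma.
\newblock Fair chore division under binary supermodular costs.
\newblock In {\em Proceedings of the 22nd International Conference on Autonomous Agents and Multiagent Systems}, 2023. arXiv:2302.11530.

\bibitem{BV22}
S.~Barman and P.~Verma.
\newblock Truthful and fair mechanisms for matroid-rank valuations.
\newblock In {\em Proceedings of the 36th AAAI Conference on Artificial Intelligence}, 2022.

\bibitem{BHS20}
X.~Bei, G.~Huzhang, and W.~Suksompong.
\newblock Truthful fair division without free disposal.
\newblock {\em Social Choice and Welfare}, 55:523--545, 2020.

\bibitem{BCIZ21}
N.~Benabbou, M.~Chakraborty, A.~Igarashi, and Y.~Zick.
\newblock Finding fair and efficient allocations for matroid rank valuations.
\newblock {\em ACM Transactions on Economics and Computation}, 9(4), 2021.

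\bibitem{BST26}
F.~Brandl, W.~Suksompong, and N.~Teh.
\newblock Fair division with binary valuations: Characterizations.
\newblock arXiv:2607.10064, 2026.

\bibitem{BST23}
X.~Bu, J.~Song, and B.~Tao.
\newblock On existence of truthful fair cake cutting mechanisms.
\newblock {\em Artificial Intelligence}, 319, 2023.

\bibitem{Francis22}
D.~Francis.
\newblock Strategyproof and proportional chore division for piecewise uniform preferences.
\newblock Preprint, 2022.

\bibitem{GIK24}
H.~Goko, A.~Igarashi, Y.~Kawase, K.~Makino, H.~Sumita, A.~Tamura, Y.~Yokoi, and M.~Yokoo.
\newblock A fair and truthful mechanism with limited subsidy.
\newblock {\em Games and Economic Behavior}, 144, 2024.

\bibitem{HPPS20}
D.~Halpern, A.~D. Procaccia, A.~Psomas, and N.~Shah.
\newblock Fair division with binary valuations: One rule to rule them all.
\newblock In {\em Proceedings of the 16th Conference on Web and Internet Economics}, 2020.

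\bibitem{LTW25}
B.~Li, B.~Tao, F.~Wang, X.~Wu, M.~Yang, and S.~Zhou.
\newblock When is truthfully allocating chores no harder than goods?
\newblock arXiv:2505.01629, 2025.

\bibitem{NS95}
M.~Naor and L.~Stockmeyer.
\newblock What can be computed locally?
\newblock {\em SIAM Journal on Computing}, 24(6):1259--1277, 1995.

\bibitem{Ramsey30}
F.~P. Ramsey.
\newblock On a problem of formal logic.
\newblock {\em Proceedings of the London Mathematical Society}, 30:264--286, 1930.

\bibitem{SC24}
A.~Sun and B.~Chen.
\newblock Randomized strategyproof mechanisms with best of both worlds fairness and efficiency.
\newblock arXiv:2408.01027, 2024.

\bibitem{Yao81}
A.~C.-C. Yao.
\newblock Should tables be sorted?
\newblock {\em Journal of the ACM}, 28(3):615--628, 1981.

\end{thebibliography}

\end{document}
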